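\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\O{\mathcal O}
\def\W{\mathcal W}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\CC{\mathbb C}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}
\def\Wh{{\rm Wh}}
\def\Eis{{\rm Eis}}
\def\Fl{{\rm Fl}}
\def\Ind{{\rm Ind}}
\def\Sing{{\rm SS}}
\newcommand{\Coh}{\mathcal Coh}
\newcommand{\hF}{\widehat{\mathcal F}}
\newcommand{\Gm}{\mathbb G_m}

\begin{document}

\title{The Drinfeld-Laumon construction for an arbitrary Young diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\W_\rho$ be the component of the Springer-Laumon sheaf, for a complex curve of genus $g$, given by an arbitrary Young diagram with rows $n_1\ge n_2\ge\dots$. Let $c$ be the minimum of $\sum_{i>k-j}n_i-j^2(g-1)$ over $1\le j\le k$. We show that $k$ steps of the Drinfeld-Laumon construction kill $\W_\rho$ exactly when $c\le0$. In all other cases we find the exact support of the result, and we identify the result as a specific constituent of an Eisenstein complex. We also determine when it descends. This removes all the restrictions on the rows in a theorem of Dobrovolska.
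\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth connected projective complex curve of genus $g$ with canonical bundle $\Omega$, and put $\gamma=g-1$. A representation $V$ of $S_n$ defines a local system on the stack of torsion sheaves of length $n$ with $n$ distinct points of support. We write $W_V$ for its IC extension to the stack $\Coh_0$ of all torsion sheaves. The sheaves $W_\rho$ attached to Young diagrams $\rho$ are the components of the Springer-Laumon sheaves of trivial local systems.

Let $Y_r=\Coh_r'$ be the stack of pairs $(M,s)$, where $M\in\Coh_r$ is a coherent sheaf of rank $r$ and $s:\Omega^{r-1}\to M$. Let $U_r\subset Y_r$ be the open substack where $s$ is injective. Pulling $W_V$ back along the cokernel map $U_1\to\Coh_0$ and taking the IC extension gives a perverse sheaf $\W_V$ on $Y_1$. We denote by $\F_{k+1}(\rho)$ the sheaf on $Y_{k+1}$ obtained from $\F_1(\rho)=\W_\rho$ by $k$ steps of the Drinfeld-Laumon (DL) construction. It is either zero or irreducible.

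For an irreducible local system the DL construction descends to an automorphic sheaf \cite{FGV, G}, and Arinkin suggested that descent should also hold for trivial local systems (see \cite{Do2}). Let $\rho$ have rows $n_1\ge n_2\ge\dots$, padded by zeros. Let $\mu$ be the diagram $(n_{k+1},n_{k+2},\dots)$ and let $m=|\mu|$. Dobrovolska \cite{Do1, Do2} computed $\F_{k+1}(\rho)$ under the assumption
\begin{equation}\label{gaps}
n_i>n_{i+1}+2\gamma\quad(1\le i<k),\qquad n_k>m+2\gamma .
\end{equation}
Her answer is the IC sheaf of a Harder-Narasimhan stratum with coefficients in $\mu$. In this paper we treat every $\rho$ and every $k\ge1$.

A \emph{flag of type} $\mathbf a=(a_1,\dots,a_r)$ in $M$ is a chain of subsheaves $0=F_0\subset\dots\subset F_r=M$ such that $F_i/F_{i-1}$ has rank $1$ and degree
$$d_i=a_i+(i-1)(2g-2).$$
Let $\overline\Fl(\mathbf a)$ be the stack of pairs $(M,s)\in Y_r$ with such a flag; it is proper over $Y_r$. Let $\Fl(\mathbf a)$ be the open substack where $\Omega^{r-1}\to M/F_{r-1}$ is injective. For $a_r\ge0$ it is smooth and irreducible, and we let $Z(\mathbf a)\subset Y_r$ be the closure of its image. The cokernel of $\Omega^k\to M/F_k$ defines a smooth map $\Fl(n_1,\dots,n_k,m)\to\Coh_0$. We pull $W_\mu$ back along this map, take the IC extension to $\overline\Fl(n_1,\dots,n_k,m)$, and push forward to $Y_{k+1}$. The result is the Eisenstein complex $\Eis_{k+1}(\rho)$.

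We also need one covector. Fix $y\in C$, put $L_i=\Omega^{i-1}(n_iy)$, and set
$$M_r=\bigoplus_{i\le r}L_i\oplus\bigoplus_{i>r}L_i/\Omega^{i-1}\qquad(r\ge0).$$
For $r\ge1$ let $s_r$ be the inclusion $\Omega^{r-1}\subset L_r$, so that $M_r/s_r=M_{r-1}$. The inclusions $L_i\subset L_{i-1}\otimes\Omega$ and the zero map on $L_1$ define
$$\xi_r=\xi_r(\rho)\in\Hom(M_r,M_{r-1}\otimes\Omega)=T^*_{(M_r,s_r)}U_r .$$
Finally, put
$$\chi_j=\sum_{i>k-j}n_i-j^2(g-1),\qquad c=c_k(\rho)=\min_{1\le j\le k}\chi_j .$$

\begin{theorem}[Main Theorem]\label{main}
Let $\rho$ be any Young diagram and let $k\ge1$.

{\rm (a)} The sheaf $\F_{k+1}(\rho)$ is zero if and only if $c\le0$.

{\rm (b)} If $c\ge2$, or if $c=1$ and $m=0$, its support is exactly $Z(n_1,\dots,n_k,m)$.

{\rm (c)} If $c=1$, its support is exactly $Z(n_1,\dots,n_{k-1},n_k+m,0)$.

{\rm (d)} If $c\ge1$, it is the only irreducible constituent of $\Eis_{k+1}(\rho)$ whose singular support contains $\xi_{k+1}$. It occurs once, in perverse degree $0$.
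\end{theorem}

In case (b) the answer is therefore the IC sheaf of a distinguished local system on an open part of $Z(n_1,\dots,n_k,m)$. By the decomposition theorem, this local system is a summand of the middle intersection cohomology of the varieties of flags with coefficients in $\mu$. We do not compute its rank when the flag is not unique.

\subsection*{The theorem of \cite{Do2} as a special case}

Let $d_1,\dots,d_{k+1}$ be the degrees attached to the type $(n_1,\dots,n_k,m)$.

\begin{corollary}\label{finite}
Suppose that we are in case {\rm (b)} and that a general point of $Z(n_1,\dots,n_k,m)$ has only one preimage in $\Fl(n_1,\dots,n_k,m)$. Then $\F_{k+1}(\rho)$ is the IC sheaf of $Z(n_1,\dots,n_k,m)$ with coefficients in the finite local system $\mu$. Both assumptions hold if $d_j-d_i<\max(g-1,0)$ for all $i<j$.
\end{corollary}

Condition \eqref{gaps} says that $d_1>\dots>d_{k+1}$. A general flag is then a Harder-Narasimhan filtration, and we recover the Main Theorem of \cite{Do2}. For $g\ge2$ the numerical condition of the corollary is already weaker than \eqref{gaps}. For example, when $k=1$ it reads $n_1\ge m+g$ instead of $n_1\ge m+2g-1$.

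We also settle the question of descent. Let $\pi:Y_r\to\Coh_r$ forget the section. Call $N\in\Coh_r$ \emph{good} if $\Hom(N,\Omega^r)=0$, or equivalently if $\Ext^1(\Omega^{r-1},N)=0$.

\begin{corollary}\label{descent}
Let $c\ge1$. Over the good locus of $\Coh_k$, the sheaf $\F_k(\rho)$ is a pullback under $\pi$ if and only if $\rho$ has at most $k$ rows or $c=1$. In these cases there is a local system $\mathcal V$ on a locally closed substack $H\subset\Coh_{k+1}$ such that $\F_{k+1}(\rho)$ is the IC extension of $\pi^*\mathcal V$ from an open substack of $\pi^{-1}(H)$.
\end{corollary}

The last statement is Arinkin's expectation in the form in which it follows from \cite{Do2} under assumption \eqref{gaps}.

\subsection*{Method and related work}

The upper bound for the support comes from Pieri's rule and the functoriality of the Fourier transform. This part follows the ideas of \cite{La2}, \cite{Do1} and \cite[Section 6]{Do2}. Constituents of Eisenstein complexes on $\Coh_r$ are studied in \cite{Sch, Y}, and Whittaker coefficients of Eisenstein series in \cite{Ta}. Singular support is used to detect Whittaker nondegeneracy in \cite{Do2} and \cite{FR}.

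The main difficulty is the lower bound. When the flag is not unique, the Eisenstein complex can have many constituents, and the one we want might live on a smaller locus. To exclude this we construct square integrable top forms on suitable stacks of flags. The way we pass from forms to singular support is borrowed from Popa and Schnell \cite{PS1, PS2}. Integrability is proved by a weight argument in the spirit of \cite{Te}.

\subsection*{Organization of the paper}

Section 2 contains background. In Section 3 we compare two correspondences with the DL construction, and in Section 4 we iterate them to get towers of flags. Section 5 constructs square integrable forms on these towers, and Section 6 uses the forms to find supports. The Main Theorem and its corollaries are proved in Section 7.

\section{Background}

Complexes are constructible with complex coefficients, and isomorphisms between them are written up to shift. A \emph{constituent} of a complex is an irreducible subquotient of one of its perverse cohomology sheaves. Young diagrams are ordered by dominance, and $\rho'$ denotes $\rho$ without its first row. We write $M\Omega$ for $M\otimes\Omega$ and $\iota$ for the embedding $U_r\to Y_r$.

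We use the following consequence of the smallness of the Springer map \cite{La1}: the direct image of $W_V\boxtimes W_{V'}$ from the stack of short exact sequences of torsion sheaves is $W_{\Ind(V\boxtimes V')}$.

\subsection*{The DL construction}

The stack $U_{r+1}$ classifies extensions of sheaves $N\in\Coh_r$ by $\Omega^r$, so it is smooth over $\Coh_r$. Serre duality gives a pairing
$$\psi:\mathcal P=Y_r\times_{\Coh_r}U_{r+1}\to\mathbb A^1 .$$
Over the good locus it makes $Y_r$ and $U_{r+1}$ dual vector bundles. One step of the DL construction restricts to the good locus, applies the Fourier transform, and takes the intermediate extension to $Y_{r+1}$ \cite{La3, Do2}.

It is convenient to omit the restriction. Locally $R\Hom(\Omega^{r-1},N)$ is a complex of vector bundles $E^0\to E^1$. Then $Y_r$ is its kernel and $U_{r+1}=[E^{0*}/E^{1*}]$. The Fourier transform of $E^0$ matches complexes supported on the kernel with $E^{1*}$-equivariant complexes. For $r\ge0$ this gives a t-exact equivalence
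$$\Phi:D(Y_r)\to D(U_{r+1}).$$
It is the homogeneous Fourier transform of \cite[Section 1]{Kh}; all complexes here are homogeneous, because scalar automorphisms of $N$ rescale the fibers. It commutes with $*$-pullback and $!$-pushforward in the base. It exchanges $*$-pullback along a linear map with $!$-pushforward along the transpose.

Put $\hF_1(\rho)=\W_\rho$ and $\hF_{r+1}(\rho)=\iota_{!*}\Phi\hF_r(\rho)$. These sheaves are irreducible. Hence $\F_{r+1}(\rho)=\hF_{r+1}(\rho)$ if the support of $\F_r(\rho)$ meets the good locus, and $\F_{r+1}(\rho)=0$ otherwise.

Put $\Psi=\Phi^{-1}\iota^*$ and $\Wh=\iota^*\Psi^{r-1}:D(Y_r)\to D(U_1)$. These functors are t-exact. An irreducible perverse sheaf $\G$ is \emph{nondegenerate} if $\Wh\,\G\ne0$. In that case $\Wh\,\G$ is irreducible, and $\G$ is recovered from it by intermediate extensions and Fourier transforms. Consequently, if $\Wh K\cong\iota^*\W_V$, then the nondegenerate constituents of $K$ are the sheaves $\hF_r(\sigma)$, with multiplicities $[V:\sigma]$.

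\subsection*{Singular support}

The tangent space of $U_r$ at $(M,s)$ is $\Ext^1(M/s,M)$. It is paired with $\Hom(M,(M/s)\Omega)$ by the trace of the composition. Parts (a) and (b) below are a case of Laumon's comparison of cotangent stacks \cite{La3}.

\begin{lemma}\label{ss}
{\rm (a)} At the point of $\mathcal P$ given by $(M_r,s_r)$ and $(M_{r+1},s_{r+1})$ we have $\psi=0$ and $\xi_{r+1}-\xi_r=\pm d\psi$.

{\rm (b)} For a perverse sheaf $\G$ on $Y_r$, we have $\xi_r\in\Sing(\iota^*\G)$ if and only if $\xi_1\in\Sing(\Wh\,\G)$.

{\rm (c)} If $\xi_1(\rho)\in\Sing(\iota^*\W_\sigma)$, then $\sigma\le\rho$.
\end{lemma}

\begin{proof}
(a) The section $s_r$ lifts to $M_{r+1}$, so $\psi=0$. A tangent vector to $\mathcal P$ gives a class $u\in\Ext^1(M_r,M_{r+1})$ compatible with the subsheaves $\Omega^{r-1}\subset M_r$ and $\Omega^r\subset M_{r+1}$. On these subsheaves it induces $\pm d\psi(u)\in\Ext^1(\Omega^{r-1},\Omega^r)$, and on the quotients it induces the tangent vector to $U_r$. The map $\xi_{r+1}$ is the identity on $\Omega^r$ and induces $\xi_r$ on the quotients. The formula follows from additivity of the trace.

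(b) The Fourier transform carries singular supports by the canonical isomorphism $T^*E^0\cong T^*E^{0*}$ \cite[Theorem 5.5.5]{KS}. Up to signs, which do not matter for homogeneous sheaves, this isomorphism matches covectors whose difference is the differential of the pairing. Now use (a).

(c) The covector $\xi_1$ is the pullback from $\Coh_0$ of the induced Higgs field $\theta$ on $M_0$. The kernel of $\theta^i$ has length $n_1+\dots+n_i$. The sheaf $W_\sigma$ is a summand of the proper direct image of the constant sheaf from the stack of filtrations $T^1\subset T^2\subset\cdots$ with subquotients of lengths $\sigma_1,\sigma_2,\dots$. So $\theta$ pulls back to zero at some such filtration of $M_0$, which means that $\theta(T^i)\subset T^{i-1}\Omega$. Then $T^i\subset\ker\theta^i$ for all $i$, and $\sigma\le\rho$.
\end{proof}

\section{Two correspondences and the DL construction}

For $a\ge0$ let $\mathcal C_a$ be the stack of triples $(M,s,L)$, where $(M,s)\in Y_{r+1}$ and $L\subset M$ has rank $1$ and degree $a$. Write $M/L=Q\Omega$. We have maps
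$$Y_r\xleftarrow{\ q\ }\mathcal C_a\xrightarrow{\ p\ }Y_{r+1},\qquad q(M,s,L)=(Q,\bar s),\quad p(M,s,L)=(M,s).$$
Put $\mathcal C_a^0=p^{-1}(U_{r+1})$ and $\mathsf F_a=p_!q^*$.

For $r\ge1$ let $\mathcal P_0\subset\mathcal P$ be the locus where the section $s':\Omega^{r-1}\to N$ is nonzero and $\psi=0$. Let $\mathcal R=\mathcal P_0/\Gm$, where $\Gm$ rescales $s'$. Thus $\mathcal R$ classifies pairs $(M,s)\in U_{r+1}$ with a line $\ell\subset\Hom(\Omega^{r-1},M/s)$ on which $\psi$ vanishes. We have maps
$$Y_r\xleftarrow{\ q\ }\mathcal R\xrightarrow{\ p\ }U_{r+1},$$
where $q$ gives $(M/s)\otimes\ell^{-1}$ with its tautological section. Put $\mathsf R=\iota_!p_!q^*$. This is a Radon transform.

\begin{lemma}\label{smooth}
Both $\mathcal C_a^0$ and $\mathcal R$ are locally projective over $U_{r+1}$ and smooth over all of $Y_r$. Their fibers over $U_r$ are irreducible. The relative tangent complex of $\mathcal C^0_a\to Y_r$ is $R\Hom(M/s,L)[1]$.
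\end{lemma}

\begin{proof}
Over $U_{r+1}$, the stack $\mathcal C^0_a$ is a relative Quot scheme, and $\mathcal R$ is locally closed in $\mathbb P(E^0)$ and defined there by equations, hence closed. The map $\mathcal P_0\to Y_r$ is smooth with irreducible fibers, because $\psi$ is a nonzero linear function on each fiber of $\mathcal P$ over the locus $s'\ne0$. This gives the claims for $\mathcal R$.

An infinitesimal deformation of $Q$ lifts to a deformation of $M\to Q\Omega$, and $\Ext^1(M,L)$ acts on the lifts. The obstruction to lifting a deformation of $\bar s$ lies in $\Ext^1(\Omega^r,L)$. It can be removed by changing the deformation of $M$, since $\Ext^1(M,L)\to\Ext^1(\Omega^r,L)$ is onto when $s$ is injective. This gives smoothness, and the tangent complex is the cone of $R\Hom(M,L)\to R\Hom(\Omega^r,L)$. If $\bar s$ is injective, the fiber consists of a sheaf $L$ and an extension of $(Q/\bar s)\Omega$ by $L$, so it is irreducible.
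\end{proof}

\begin{proposition}\label{pieri}
Let $K\in D(Y_r)$, $r\ge1$, and suppose that $\Wh K\cong\iota^*\W_V$. Then
$$\Wh\,\mathsf RK\cong\iota^*\W_V,\qquad \Wh\,\mathsf F_aK\cong\iota^*\W_{\Ind(1_{S_a}\boxtimes V)} .$$
\end{proposition}

\begin{proof}
Over the projectivization of $Y_r$, the stack $\mathcal R$ is the annihilator of the tautological line bundle. So $\Psi\mathsf RK$ is a direct image from the total space of that line bundle, and it agrees with $K$ away from the zero section. This gives the first formula.

For the second we show that, for every $K\in D(Y_r)$,
\begin{equation}\label{commute}
\iota^*\Psi\mathsf F_aK\cong\iota^*\mathsf F_a\Psi K .
\end{equation}
First let $K=\iota_!\iota^*K$. A triple $(M,s,L)$ with $\bar s$ injective is the same as a sheaf $N=M/s$, a subsheaf $L\subset N$, and an extension of $N/L$ by $\Omega^r$. The map $p$ pulls this extension back to $N$ and forgets $L$. Over the stack of pairs $L\subset N$, pullback of extensions is the transpose of the map $\Hom(\Omega^{r-1},N)\to\Hom(\Omega^{r-1},N/L)$, which defines $\mathsf F_a$ in one rank lower. So \eqref{commute} follows from the functoriality of $\Phi$.

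It remains to show that the left side of \eqref{commute} vanishes when $\iota^*K=0$. Fix $N=T\oplus G$ with $T$ torsion and $G$ locally free, and restrict $\mathsf F_aK$ to $\Ext^1(T,\Omega^r)\times\Ext^1(G,\Omega^r)$. Only subsheaves $L$ which meet the image of $s$ contribute. They lie in the preimage $P\subset M$ of $T$, which depends only on the first coordinate. For fixed $P$ and $L$, the pair $(M/L,\bar s)\cong(P/L\oplus G,\bar s)$ is constant along $\Ext^1(G,\Omega^r)$. Hence the Fourier transform vanishes at every $s':\Omega^{r-1}\to N$ with nonzero $G$-component, that is, at every injective $s'$. This proves \eqref{commute}.

By iteration, $\Wh\,\mathsf F_aK\cong\iota^*\mathsf F_a\Psi^rK$. Here $\Psi^rK$ is $W_V$ placed on the zero section of $Y_0$. So we are integrating over chains $\O\subset L\subset M$, or equivalently over subsheaves of length $a$ in $M/\O$. The formula for induction in Section 2 finishes the proof.
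\end{proof}

\begin{corollary}\label{upper}
The sheaf $\hF_{k+1}(\rho)$ occurs exactly once in $\Eis_{k+1}(\rho)$. The other nondegenerate constituents have the form $\hF_{k+1}(\sigma)$ with $\sigma>\rho$. In particular, the support of $\hF_{k+1}(\rho)$ is contained in $Z(n_1,\dots,n_k,m)$.
\end{corollary}

\begin{proof}
IC extension commutes with smooth pullback. So Lemma \ref{smooth} gives $\iota^*\Eis_{k+1}(\rho)\cong\iota^*\mathsf F_{n_1}\Eis_k(\rho')$, where $\Eis_1(\mu)=\W_\mu$. Apply Proposition \ref{pieri} and Pieri's rule.
\end{proof}

\section{Towers of flags}

The stack $\Fl(n_1,\dots,n_k,m)$ is obtained by using the first correspondence $k$ times. When the rows are short we have to mix the two correspondences.

A \emph{tower for $\rho$} with $k\ge0$ steps is specified by integers $k\ge r_1>\dots>r_l\ge1$, where $l\ge0$. Put $\nu=(n_{l+1},n_{l+2},\dots)$. Let $X_1$ be the stack of pairs $(M,s)\in U_1$ with an increasing filtration of $M/s$ whose subquotients $T_1,T_2,\dots$ have lengths $\nu_1,\nu_2,\dots$. For $1\le r\le k$ define $X_{r+1}\to U_{r+1}$ by
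$$X_{r+1}=\begin{cases}X_r\times_{Y_r}\mathcal C^0_{n_i}&\text{if } r=r_i\ \text{(an $\mathsf F$-step with row $n_i$)},\\ X_r\times_{Y_r}\mathcal R&\text{otherwise (an $\mathsf R$-step)}.\end{cases}$$
Removing the last step leaves a tower for $\rho'$ in the first case and a tower for $\rho$ in the second. By Lemma \ref{smooth}, the stack $X_{k+1}$ is smooth and irreducible. The map $f:X_{k+1}\to U_{k+1}$ is quasi-projective over affine charts.

\begin{lemma}\label{tower}
{\rm (a)} The only constituent of $f_!\CC$ whose singular support can contain $\xi_{k+1}$ is $\iota^*\hF_{k+1}(\rho)$.

{\rm (b)} There is a point $o\in X_{k+1}$ over $(M_{k+1},s_{k+1})$ at which $f^*\xi_{k+1}=0$.
\end{lemma}

\begin{proof}
(a) By Proposition \ref{pieri}, $\Wh(\iota_!f_!\CC)\cong\iota^*\W_V$, where $V$ is induced from the trivial representation of $S_{n_1}\times S_{n_2}\times\cdots$. Only diagrams $\sigma\ge\rho$ occur in $V$. Apply Lemma \ref{ss}(b),(c).

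(b) In $X_1$ take the filtration of $M_0$ by sums of its first summands. The Higgs field $\theta$ lowers this filtration, so $\xi_1$ pulls back to zero. At an $\mathsf R$-step take the line spanned by $s_r$. Then $p^*\xi_{r+1}=q^*\xi_r$ by Lemma \ref{ss}(a). At an $\mathsf F$-step take for $L$ the first summand of $M_{r+1}$. The map $\xi_{r+1}$ kills $L$, and on $M_{r+1}/L$ it induces the covector of the diagram with the first row removed. By additivity of the trace the two pullbacks again agree.
\end{proof}

\section{Square integrable forms on towers}

Let $f:X\to Y$ be a map of varieties with $X$ smooth. A regular top form $\eta$ on $X$ is \emph{integrable over $Y$} if $\int_{f^{-1}(K)}|\eta|^2<\infty$ for every compact $K\subset Y$. Such forms make up an $\O_Y$-module. If $Y\to Y''$ is proper, integrability over $Y$ implies integrability over $Y''$. By Fubini's theorem the property is local on $Y$ in the smooth topology, where the pullback of a form is multiplied by a relative volume form. So it makes sense for stacks.

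A \emph{chart} is a smooth map from an affine variety $B$ to $\Coh_r$. Base change to $B$ is denoted by a subscript. The goal of this section is the following statement.

\begin{proposition}\label{forms}
Suppose that $k=0$, or $g\ge2$, or $n_k\ge g$. Then for some tower for $\rho$ and some chart $B$, there is a top form on $(X_{k+1})_B$ which is integrable over $(U_{k+1})_B$ and nonzero at a point above $o$.
\end{proposition}

\subsection{Determinants and alternating forms}

Fix a point $x\ne y$ of $C$ and a line bundle $\zeta$ of degree $\gamma$ such that $H^0(\zeta(n_iy-n_ix))=0$ for all $i$. A general $\zeta$ will do. We write line bundles on stacks additively and ignore constant factors. For virtual flat families $A,A'$ of sheaves on $C$ put
$$\kappa(A,A')=-\det R\Hom(A,A'),\qquad\vartheta(A)=-\det R\Gamma(\zeta\otimes\det A).$$
The symbol $\kappa$ is biadditive. Serre duality gives $\kappa(A,A'\Omega)=\kappa(A',A)$, and the canonical bundle of $\Coh_r$ is $-\kappa(M,M)$. If $A$ and $A'$ have rank $0$, then
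\begin{equation}\label{deligne}
\kappa(A,A')=\vartheta(A)+\vartheta(A')-\vartheta(A+A').
\end{equation}
Indeed, both sides are the Deligne pairing $\langle\det A,\det A'\rangle$, by \cite[Section 7]{De} applied to locally free resolutions.

If $A$ has degree $a$, then $\vartheta(A)+a(\det A)_x$ is the inverse determinant of the cohomology of $\zeta\otimes(\det A)(-ax)$, which has Euler characteristic $0$. So it has a \emph{theta section}, which is nonzero exactly where this cohomology vanishes. In particular it is nonzero when $\det A\cong\O(n_iy)$.

Put $\Omega_r=\O\oplus\Omega\oplus\dots\oplus\Omega^{r-1}$, and define a line bundle on $\Coh_r$ by
$$\mathcal L_r(M)=\kappa(\Omega_r,M)-\vartheta(M-\Omega_r).$$
For $r\ge1$ let $\mathcal A^a=\mathcal A^a(M)$ be the restriction to $\Coh_r\times\{x\}$ of the sheaf $\mathcal Hom(\Lambda^aM,\O)$ on $\Coh_r\times C$. We use the same notation for its pullbacks. For $r=1$ we have $\mathcal A^1=(\det M)_x^{-1}$.

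A section $s$ gives a contraction $\mathcal A^{a+1}\to\mathcal A^a$. An exact sequence $0\to L\to M\to N\to0$, with $L$ of rank $1$ and $N$ of positive rank, gives a contraction
\begin{equation}\label{contract}
\mathcal A^{a+1}(M)\to(\det L)_x^{-1}\otimes\mathcal A^a(N).
\end{equation}
To define it, work on the product of $C$ with the stack of all such sequences. That stack is smooth over the stack of pairs $(L,N)$. So $L$ and $N$ are locally free outside codimension $2$, and the usual contraction extends because $\mathcal Hom(\Lambda^aN,\O)$ is reflexive.

Now consider a stage $X_r$ of a tower, and put $\omega_{X_r/\Coh_r}=\omega_{X_r}-\omega_{\Coh_r}$. At the point $o$, the fiber $M_x$ has a basis $z_1,\dots,z_r$ coming from its first $r$ summands. For $I\subset\{1,\dots,r\}$ let $z_I$ be the corresponding wedge product. A \emph{form of type $(h,\tau,w)$} on $X_r$, where $0\le\tau\le h$, is a map of sheaves on $X_r$,
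$$\eta:\mathcal E=\mathcal L_r\otimes\mathcal A^{|I_1|}\otimes\dots\otimes\mathcal A^{|I_h|}\longrightarrow\omega_{X_r/\Coh_r},$$
for some subsets $I_1,\dots,I_h\subset\{1,\dots,r\}$, with the following properties.
\begin{itemize}
\item[(i)] We have $w=\sum_i|I_i|-r^2\gamma$, and $r\in I_i$ if and only if $i\le\tau$.
\item[(ii)] At $o$, the map is a nonzero multiple of $\alpha_1\otimes\dots\otimes\alpha_h\mapsto\prod_i\alpha_i(z_{I_i})$.
\item[(iii)] It is integrable over $U_r$. That is, for each chart $B$ and each section $\beta$ of $\mathcal E\otimes\omega_B$ on $B$, the top form $\eta(\beta)$ is integrable over $(U_r)_B$.
\end{itemize}

\subsection{Extension across non-injective sections}

\begin{lemma}\label{extend}
A form of type $(h,\tau,w)$ is homogeneous of degree $w$ under rescaling of $s$. If $w\ge1$, it is integrable over $Y_r$.
\end{lemma}

\begin{proof}
Write $\deg M=n+r(r-1)\gamma$. Let $M=T\oplus G$, with $T$ torsion of length $\delta$ and $G$ locally free, and let $\Gm$ act by scaling $G$. Its weight on $-\vartheta(M-\Omega_r)$ is $rn$. Its weight on $\kappa(\Omega_r,M)$ is $-\chi(\Omega_r,G)=r^2\gamma-r(n-\delta)$. So its weight on $\mathcal L_r$ is $r^2\gamma+r\delta$. Taking $\delta=0$, we see that scalars act on $\mathcal E$ with weight $-w$. This is the first claim.

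We prove integrability near $(M,s)$ by induction on $\delta$. By (iii) we may assume that $s$ lands in $T$. Choose a smooth map from an affine variety $B_0$ to the stack of pairs $(T,G)$, covering our pair. Let $B\to B_0$ be the vector bundle of rank $r\delta$ with fibers $\Ext^1(T,G)$. The universal extension $0\to G\to M_e\to T\to0$ makes $B$ a chart, because $\Ext^1(G,T)=0$.

Pushout along $t:G\to G$ gives maps $M_e\to M_{te}$ for all $t\in\CC$. Hence $\Gm$ acts on $(X_r)_B$ and on the affine variety $(Y_r)_B$. As $t\to0$, it contracts the latter onto the locus
$$Y^0=\{e=0,\ s\text{ lands in }T\}.$$
At a point outside $Y^0$, either $s$ is injective, or $e\ne0$ and the torsion of $M_e$ has length less than $\delta$. So $\eta$ is integrable over the complement of $Y^0$.

Every section of $\mathcal E\otimes\omega_B$ is a sum of sections $\beta$ with $t^*\beta=t^b\beta$. The degrees of sections of $\mathcal L_r$ are at least $-r^2\gamma-r\delta$, and those of $\omega_B$ are at least $r\delta$. Those of $\mathcal A^a$ are at least $a$, because $\mathcal Hom(\Lambda^aM,\O)$ embeds in $\Lambda^aG^*$ on $B\times C$. Thus $b\ge w\ge1$.

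Let $K\subset Y^0$ be compact. Choose homogeneous generators $\phi_i$ of the ideal of $Y^0$ and put $\|\cdot\|=\max_i|\phi_i|^{1/\deg\phi_i}$. The set $S$ of points over $K$ with $1/2\le\|\cdot\|\le1$ is compact and disjoint from $Y^0$. So the integral $J$ of $|\eta(\beta)|^2$ over its preimage is finite. The translates of $S$ by $t=2^{-i}$, $i\ge0$, cover the points over $K$ with $0<\|\cdot\|\le1$. No point of $(X_r)_B$ lies over $Y^0$. Hence the integral over the region $\|\cdot\|\le1$ above $K$ is at most $\sum_{i\ge0}4^{-ib}J<\infty$.
\end{proof}

\subsection{Climbing a tower}

\begin{lemma}\label{moves}
The stack $X_1$ carries a form of type $(\nu_1,\nu_1,\nu_1-\gamma)$. Suppose that $X_r$ carries a form of type $(h,\tau,w)$.

{\rm (I)} Then $X_r$ carries a form of type $(\max(h,\tau+1),\tau+1,w+1)$.

{\rm (F)} If $w\ge1$ and step $r$ is an $\mathsf F$-step with row $a\ge h$, then $X_{r+1}$ carries a form of type $(a,\tau,w+a-(2r+1)\gamma)$.

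{\rm (R)} If $w=1$ and step $r$ is an $\mathsf R$-step, then $X_{r+1}$ carries a form of type $(h,h,1+h-(2r+1)\gamma)$.
\end{lemma}

\begin{proof}
We have $\omega_{U_{r+1}}-\omega_{\Coh_{r+1}}=\kappa(\Omega^r,M)$. So \eqref{deligne} gives
$$\omega_{X_1/\Coh_1}=\kappa(\O,M)+\sum_{i<j}\kappa(T_i,T_j)=\mathcal L_1+\sum_i\vartheta(T_i).$$
Since $\det M=\bigotimes_i\det T_i$, we need for each $i$ a section of $\vartheta(T_i)+\nu_1(\det T_i)_x$. Take the theta section times the $(\nu_1-\nu_i)$-th power of the canonical section of $(\det T_i)_x$. It is nonzero at $o$. Integrability holds because $X_1$ is proper over $U_1$.

(I) Precompose $\eta$ with contraction by $s$ in the factor numbered $\tau+1$, first adding a factor $\mathcal A^0=\O$ if $\tau=h$. This adds $r$ to $I_{\tau+1}$.

(F) By Lemma \ref{smooth}, on $\mathcal C^0_a$ we have
$$\mathcal K:=\omega_q+\omega_{\Coh_r}-\omega_{\Coh_{r+1}}=\kappa(L,Q\Omega)+\kappa(\Omega^r,L),$$
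and $\omega_{X_{r+1}/\Coh_{r+1}}=\omega_{X_r/\Coh_r}+\mathcal K$. Take $A=L-\O$ and $A'=(Q-\Omega_r)\Omega$, so that $A+A'=M-\Omega_{r+1}$. We have
\begin{align*}
\kappa(A,A')&=\kappa(L,Q\Omega)-\kappa(\O,Q\Omega)-\kappa(\Omega_r,L),\\
\kappa(\Omega_{r+1},M)&=\kappa(\Omega_r,L)+\kappa(\Omega^r,L)+\kappa(\O,Q\Omega)+\kappa(\Omega_r,Q).
\end{align*}
Adding these and using \eqref{deligne}, we get
$$\mathcal L_{r+1}(M)+\vartheta(L)=\mathcal L_r(Q)+\mathcal K .$$
Put $I_i=\emptyset$ for $h<i\le a$. Let $\mathcal E'$ be the sheaf on $\Coh_{r+1}$ given by the sets $\{1\}\cup(I_i+1)$ for $i\le a$. Apply \eqref{contract} in each of the $a$ factors, and multiply by the theta section of $\vartheta(L)+a(\det L)_x$. This gives a map $\mathcal E'\to\mathcal E\otimes\mathcal K$ defined on all of $\mathcal C^0_a$. Its composition with $\eta$ satisfies (i) and (ii). It is integrable over $\mathcal C^0_a$, by Lemma \ref{extend} and the smoothness of $q$. It is then integrable over $U_{r+1}$, because $p$ is proper.

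(R) Let $\widetilde X=X_r\times_{\Coh_r}U_{r+1}$ and $N=M/s$. Then
$$\omega_{\widetilde X/\Coh_{r+1}}=\omega_{X_r/\Coh_r}+\kappa(\Omega^r,M),\qquad\mathcal L_{r+1}(M)=\mathcal L_r(N)+\kappa(\Omega^r,M).$$
Let $\mathcal E'$ be given by the sets $I_i\cup\{r+1\}$ for $i\le h$. Applying \eqref{contract} with $L=\Omega^r$ in each factor, and then $\eta$, we get a map $\widetilde\eta:\mathcal E'\to\omega_{\widetilde X/\Coh_{r+1}}$.

The function $\psi:\widetilde X\to\mathbb A^1$ is smooth, and $X_{r+1}=\psi^{-1}(0)/\Gm$. Both $\widetilde\eta$ and $\psi$ have degree $1$ under this action of $\Gm$, by Lemma \ref{extend}. So the residue of $\widetilde\eta/\psi$ is invariant. Its contraction with the generating vector field descends to $X_{r+1}$, and the result satisfies (i) and (ii). The forms given by the residue are $\O_{\mathcal P_0}$-linear combinations of base changes of forms given by $\eta$ along the smooth map $\mathcal P_0\to Y_r$. By Lemma \ref{extend} the new form is therefore integrable over $\mathcal R$, and hence over $U_{r+1}$.
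\end{proof}

It remains to choose a tower for which the numerical conditions hold at every step.

\begin{proof}[Proof of Proposition \ref{forms}]
It suffices to produce a form of some type on $X_{k+1}$. For $k=0$ this is part of Lemma \ref{moves}. For $g\le1$ use only $\mathsf F$-steps. After applying (I) once if $g=1$ and $\nu_1=0$, we have a form on $X_1$ with $w\ge1$ and $h\le n_k$. Then (F) applies $k$ times, since it does not decrease $w$.

Now let $\gamma\ge1$. Choose $l$ and $k\ge r_1>\dots>r_l\ge1$ so as to maximize
$$\Sigma=\sum_{i=1}^l\bigl(r_in_i-r_i^2\gamma-1\bigr).$$
Write $b_r=n_i$ if $r=r_i$. The numbers $b_r$ are nondecreasing in $r$, and they are at least $\nu_1$.

The $\mathsf R$-steps cut $\{1,\dots,k+1\}$ into intervals $[u,v]$. Here steps $u,\dots,v-1$ are $\mathsf F$-steps, step $u-1$ is an $\mathsf R$-step unless $u=1$, and step $v$ is an $\mathsf R$-step unless $v=k+1$. On such an interval put
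$$t_u=\begin{cases}\gamma+1&\text{if }u=1,\\(2u-1)\gamma&\text{if }u>1,\end{cases}\qquad t_{r+1}=t_r+(2r+1)\gamma-b_r\quad(u\le r<v).$$
The maximality of $\Sigma$ gives three inequalities.
\begin{itemize}
\item[(A)] $t_r\le b_r$ for $u\le r<v$. Indeed, lower the entries $u,\dots,r$ of the sequence $(r_i)$ by one, and drop an entry if it becomes $0$. This changes $\Sigma$ by $t_r-b_r$.
\item[(B)] If $v\le k$, then $t_r\le t_v$ for $u\le r\le v$. Indeed, raising the entries $r,\dots,v-1$ by one changes $\Sigma$ by $t_r-t_v$.
\item[(C)] If $u=1$ and $v\le k$, then $\nu_1\le t_v$. Indeed, raising the entries $1,\dots,v-1$ by one and appending $r_{l+1}=1$ changes $\Sigma$ by $\nu_1-t_v$.
\end{itemize}

We show by induction on the intervals that $X_u$ carries a form of type $(h_0,h_0,1+h_0-t_u)$, where $h_0=\nu_1$ if $u=1$ and $h_0\le t_u$ if $u>1$. For $u=1$ this is Lemma \ref{moves}. Assume it for $u$. By the inequalities above, $h_0\le b_r$ for $u\le r<v$, and $h_0\le t_v$ if $v\le k$.

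We now go through $r=u,\dots,v$. Both (I) and (F) preserve the relation $w=1+\tau-t_r$. At stage $r$, use (I) to raise $\tau$ to $\max(h_0,t_u,\dots,t_r)$. Then $w\ge1$ and $h=\max(\tau,b_{r-1})$, with $b_{r-1}$ omitted when $r=u$. If $r<v$, then $h\le b_r$ by (A), and we apply (F). In this way we reach $X_v$. If $v=k+1$ we are done.

Otherwise $\tau=t_v$ by (B), so $w=1$ and we apply (R). To continue the induction we need $h\le(2v+1)\gamma$. If $u=v$, then $h=t_u\le(2v-1)\gamma+1$, which suffices. If $u<v$, use the equality $t_v-t_{v-1}=(2v-1)\gamma-b_{v-1}$. With (B) it gives $b_{v-1}\le(2v-1)\gamma$, and with (A) it gives $t_v\le(2v-1)\gamma$. Hence $h\le(2v-1)\gamma$.
\end{proof}

\section{Supports detected by square integrable forms}

\begin{proposition}\label{support}
Let $f:X_{k+1}\to U_{k+1}$ be a tower as in Proposition \ref{forms}. Then the support of $\hF_{k+1}(\rho)$ is the closure of $f(X_{k+1})$, and its singular support contains $\xi_{k+1}$.
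\end{proposition}

The proof rests on the following lemma about varieties.

\begin{lemma}\label{hodge}
Let $f:X\to Y$ be a map of smooth quasi-projective varieties, with $X$ irreducible of dimension $d$. Let $\eta$ be a top form on $X$ which is integrable over $Y$. Suppose that $\eta(o)\ne0$ at a point $o\in X$, and that $\xi\in T^*_{f(o)}Y$ pulls back to zero at $o$. Then $f_!\CC$ has a constituent with support $\overline{f(X)}$ whose singular support contains $\xi$.
\end{lemma}

\begin{proof}
Extend $f$ to a projective map $\bar f:\bar X\to Y$, where $\bar X$ is smooth and $D=\bar X\setminus X$ is a simple normal crossing divisor. By integrability, $\eta$ has no pole along $D$.

Consider the Hodge module $\mathcal H=\mathcal H^0\bar f_*\mathbb Q^H_{\bar X}[d]$ and its underlying filtered right $\mathcal D$-module. By Saito's theorems \cite{Sa1, Sa2}, it is a direct sum of simple Hodge modules, each having strict support, and the filtered direct image is strict. Hence the lowest piece of the Hodge filtration is $F_{-d}\mathcal H=\bar f_*\omega_{\bar X}$, and Laumon's formula (see \cite{PS1}) holds:
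$${\rm gr}^F\mathcal H=R^0\bar f_*\bigl(\omega_{\bar X}\otimes^L_{{\rm Sym}\,T_{\bar X}}\bar f^*{\rm Sym}\,T_Y\bigr).$$
The derived tensor product maps to the underived one. On the latter, evaluation at $(o,\xi)$ is well defined, because $\xi$ pulls back to zero. We get a ${\rm Sym}\,T_Y$-linear map from ${\rm gr}^F\mathcal H$ to the skyscraper at $\xi\in T^*Y$ which does not kill $\eta$. So for some simple summand $\G$ of $\mathcal H$, it does not kill the component $\eta'\in F_{-d}\G$ of $\eta$. Therefore $\xi$ lies in the support of ${\rm gr}^F\G$, which is $\Sing(\G)$.

The section $\eta'$ is a nonzero form on the irreducible variety $\bar X$. As a section of $\bar f_*\omega_{\bar X}$ it has support $\bar f(\bar X)$. So this is the strict support of $\G$.

The strata of $D$ have dimension less than $d$, so $F_{-d}$ vanishes on all cohomology modules of $\bar f_*\mathbb Q^H_D$. Thus $\G$ maps to zero in $\mathcal H^0\bar f_*\mathbb Q^H_D[d]$, and it lies in the image of $\mathcal H^0f_!\mathbb Q^H_X[d]$. One of the irreducible summands of $\G\otimes\CC$ is the required constituent.
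\end{proof}

\begin{proof}[Proof of Proposition \ref{support}]
Apply Lemma \ref{hodge} to the component of $(X_{k+1})_B$ containing the chosen point above $o$. Its hypotheses hold by Proposition \ref{forms} and Lemma \ref{tower}(b). We obtain a constituent of $f_!\CC$ on $U_{k+1}$ whose singular support contains $\xi_{k+1}$, and whose support contains the image of a nonempty open substack of $X_{k+1}$. Since $X_{k+1}$ is irreducible, this support is the closure of $f(X_{k+1})$. By Lemma \ref{tower}(a), the constituent is $\iota^*\hF_{k+1}(\rho)$.
\end{proof}

\section{Induction on the number of steps}

Put $\mathbf a=(n_1,\dots,n_k,m)$ and $\mathbf b=(n_1,\dots,n_{k-1},n_k+m)$. If $N$ has a flag of type $\mathbf b$, then Riemann-Roch gives
\begin{equation}\label{rr}
\chi(\Omega^{k-1},N/F_{k-j})=\chi_j .
\end{equation}
For $\gamma\le0$ we have $c_k(\rho)=n_k+m-\gamma$. For $k\ge2$ the definition of $c$ gives
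\begin{equation}\label{numerics}
\begin{gathered}
c_k(\rho)=\min(\chi_k,c_{k-1}(\rho')),\\
c_{k-1}(\rho)\ge c_k(\rho)+3\gamma\ \text{ if }\gamma\ge1,\qquad c_{k-1}(\rho)=c_k(\rho)+n_{k-1}\ \text{ if }\gamma\le0 .
\end{gathered}
\end{equation}
By a \emph{flagged bundle} we mean a vector bundle with a flag of subbundles. Flagged bundles form a dense open part of the smooth irreducible stack of sheaves with a flag of a given type.

\begin{lemma}\label{general}
Let $c\ge1$. A general flagged bundle $N$ of type $\mathbf b$ is good, and it has a section $\Omega^{k-1}\to N$ with nonzero image in $(N/F_{k-1})_x$. In particular $\pi^{-1}(N)\subset Z(\mathbf b)$.
\end{lemma}

\begin{proof}
Let $N'$ be the kernel of $N\to(N/F_{k-1})_x$. It is enough to show that $N'$ is good. Every flagged bundle of the type of $N'$ arises in this way, so we may take $N'$ general.

Suppose that $N'$ is not good. Let $Q=N'/F_{k-j}$ be the smallest quotient in the flag which has a nonzero map $\phi:Q\to\Omega^k$. Then $\phi$ is nonzero on the first step of the flag of $Q$. Let $\mathfrak b$ be the sheaf of endomorphisms of $Q$ preserving the flag. Composition with $\phi$ is a generically surjective map $\mathfrak b\to\mathcal Hom(Q,\Omega^k)$, so $H^1(\mathfrak b)\to\Ext^1(Q,\Omega^k)$ is onto. This map is also zero: since $Q$ is general, $\phi$ extends to every first order deformation of the flagged bundle $Q$. Hence $\Ext^1(Q,\Omega^k)=0$. By \eqref{rr} and Serre duality, $\dim\Hom(Q,\Omega^k)=1-\chi_j\le0$, a contradiction.
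\end{proof}

\begin{lemma}\label{dense}
If $c\ge2$, then for every tower the closure of $f(X_{k+1})$ contains $Z(\mathbf a)$.
\end{lemma}

\begin{proof}
We use induction on $k$, starting from the surjectivity of $X_1\to U_1$. By \eqref{numerics}, the inductive hypothesis applies to the tower with its last step removed. The map $q$ is open by Lemma \ref{smooth}, so taking preimages under $q$ commutes with taking closures.

If the last step is an $\mathsf F$-step, the closure of $f(X_{k+1})$ therefore contains the image of $\mathcal C^0_{n_1}\cap q^{-1}Z(n_2,\dots,n_k,m)$. This contains the image of $\Fl(\mathbf a)$.

If the last step is an $\mathsf R$-step, the closure contains $p(q^{-1}Z(\mathbf b))$. A point of $\Fl(\mathbf a)$ gives a sheaf $N=M/s$ with a flag $F_1\subset\dots\subset F_{k-1}\subset N$ of type $\mathbf b$. Every flagged bundle $N$ occurs: take $M=N\oplus\Omega^k$, and let $F_k\subset N$ be the preimage of $(N/F_{k-1})(-mx)$. So for a general point of $\Fl(\mathbf a)$, Lemma \ref{general} gives $\pi^{-1}(N)\subset Z(\mathbf b)$. The space $\Hom(\Omega^{k-1},N)$ has dimension $\chi_k\ge2$, so $\psi$ vanishes on a line in it. Hence $(M,s)\in p(q^{-1}Z(\mathbf b))$.
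\end{proof}

\begin{lemma}\label{pullback}
Suppose that $c=1$, or that $c\ge1$ and $m=0$. Then over the good locus $\hF_k(\rho)$ is a pullback under $\pi$.
\end{lemma}

\begin{proof}
Over the good locus, $\pi$ is a vector bundle of rank $\chi_k$. If $\chi_k=1$, the claim holds for any irreducible $\Gm$-equivariant perverse sheaf which is not supported on the zero section. If $k=1$ and $m=0$, the sheaf is constant there.

In the remaining cases $k\ge2$, and $(\rho',k-1)$ satisfies the hypothesis by \eqref{numerics}. If $M$ is good and $M/L=Q\Omega$, then $Q$ is good. By induction and base change, $\mathsf F_{n_1}\hF_{k-1}(\rho')$ is a pullback over the good locus. So are all its constituents, because $\pi$ is smooth with connected fibers there. By Proposition \ref{pieri}, one of them is $\hF_k(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\chi_j\le0$ for some $j$. At any point of $\Fl(\mathbf b)$, the quotient $N/F_{k-j}$ receives a nonzero map from $\Omega^{k-1}$. By \eqref{rr} we get $\Ext^1(\Omega^{k-1},N/F_{k-j})\ne0$, so $N$ is not good. The good locus is open, so $Z(\mathbf b)$ misses it. By Corollary \ref{upper} the sheaf $\F_k(\rho)$ is supported in $Z(\mathbf b)$. Hence $\F_{k+1}(\rho)=0$.

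Now let $c\ge1$. We claim that $\F_k(\rho)$ has support $Z(\mathbf b)$. This is clear for $k=1$. For $k\ge2$ it follows by induction, since $(\rho,k-1)$ is in case (b) by \eqref{numerics}. By Lemma \ref{general} this support meets the good locus. Thus $\F_{k+1}(\rho)=\hF_{k+1}(\rho)\ne0$, which proves (a).

If $c\ge2$, then $g\ge2$ or $n_k\ge g$. By Proposition \ref{support} and Lemma \ref{dense}, the support of $\F_{k+1}(\rho)$ contains $Z(\mathbf a)$. By Corollary \ref{upper} it equals $Z(\mathbf a)$.

If $c=1$ or $m=0$, then $\F_k(\rho)=\pi^*\G$ over the good locus, by Lemma \ref{pullback}. By Lemma \ref{general}, the support of $\G$ is the closure of the set of good sheaves which have a flag of type $\mathbf b$. The Fourier transform of $\pi^*\G$ is $\G$ placed on the split extensions $N\oplus\Omega^k$. The stack $\Fl(\mathbf b,0)$ consists precisely of the sums $N\oplus\Omega^k$ with a flag of type $\mathbf b$ in $N$. So the support of $\F_{k+1}(\rho)$ is $Z(\mathbf b,0)$. This proves (c) and the rest of (b).

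Proposition \ref{support} with no steps gives $\xi_1\in\Sing(\iota^*\W_\rho)$. By Lemma \ref{ss} and Corollary \ref{upper}, the sheaf $\hF_{k+1}(\rho)$ is then the only constituent of $\Eis_{k+1}(\rho)$ with $\xi_{k+1}$ in its singular support, and it occurs once. The Eisenstein complex is self-dual, and duality preserves singular support. So this constituent lies in degree $0$, which proves (d).
\end{proof}

\begin{proof}[Proof of Corollary \ref{descent}]
The stated condition is sufficient by Lemma \ref{pullback}. Conversely, let $c\ge2$ and $m>0$. Take $N$ as in Lemma \ref{general} and $F_k\subset N$ as in the proof of Lemma \ref{dense}. Then $\Hom(\Omega^{k-1},F_k)\ne\Hom(\Omega^{k-1},N)$. By Serre duality, some nonsplit extension of $N$ by $\Omega^k$ splits over $F_k$. It is a point of $Z(\mathbf a)$. By Theorem \ref{main}(b), the Fourier transform of $\F_k(\rho)$ over the good locus is not supported on the zero section. So $\F_k(\rho)$ is not a pullback there.

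For the last statement, write the sheaf $\G$ of the preceding proof as ${\rm IC}(S,\mathcal V_0)$, with $S$ inside the good locus. Let $H$ be the locally closed substack of sheaves $M$ such that $\Hom(M,\Omega^k)$ is spanned by one surjection whose kernel lies in $S$. Let $\mathcal V$ be the pullback of $\mathcal V_0$ along the kernel map $H\to S$. The split extensions of the sheaves $N\in S$ form the open part of $\pi^{-1}(H)$ where $s$ has nonzero image in $\Omega^k$. The claim follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
If the flag is generically unique, then on a dense open part of $Z(\mathbf a)$ the Eisenstein complex is the irreducible local system $\mu$. So the first statement follows from parts (b) and (d) of the Main Theorem.

Now assume the numerical condition. For $g=0$ we are always in case (b). For $g\ge1$, the inequalities $d_{k+1}-d_i<\gamma$ give $n_i>m+(2(k-i)+1)\gamma$. Hence $c\ge2m+1$, and we are again in case (b).

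For $g\le1$ a general flag is the Harder-Narasimhan filtration, so it is unique. Let $g\ge2$. By induction on $k$, it suffices to show the following for a general point of $\Fl(\mathbf a)$: the only line subbundle $L\subset M$ of degree at least $d_1$ which does not contain $s$ is $F_1$.

Suppose that there is another one. If $L\subset F_k$, let $P$ be the smallest $F_j$ containing $L$, and put $I=\{2,\dots,j\}$. Otherwise let $P$ be the saturation of $F_j+s(\Omega^k)$, with $j\ge1$ minimal such that $L\subset P$, and put $I=\{2,\dots,j\}\cup\{k+1\}$. In both cases $I$ is nonempty and
$$\chi(L,P/L)\le\sum_{i\in I}(d_i-d_1-\gamma)<0 .$$
Let $\mathfrak h$ be the sheaf of endomorphisms of $M$ which preserve the flag and kill $s$. By the choice of $P$, the map $\mathfrak h\to\mathcal Hom(L,P/L)$ is generically surjective. So $H^1(\mathfrak h)\to\Ext^1(L,P/L)$ is onto. Our point is general, so by generic smoothness $L$ can be chosen to deform inside $P$ along every first order deformation. The same map is therefore zero. Hence $\Ext^1(L,P/L)=0$, which contradicts $\chi(L,P/L)<0$.
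\end{proof}

\end{document}
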